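\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Fictitious Play Need Not Converge in Ordinal Potential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fictitious play in ordinal potential games, where every profitable deviation increases one common function. Monderer and Shapley (1996) proved convergence when the potential is exact or weighted. Berger (2007) proved that an ordinal potential suffices in nondegenerate two-player games, provided the players update alternately or in continuous time.

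We show that an ordinal potential does not suffice for the standard process, in which updates are simultaneous. There is an \emph{open set} of two-player ordinal potential games on which fictitious play, from a fixed first round and under every tie-breaking rule, stays bounded away from Nash equilibrium. The construction adapts the reward-then-surcharge phases that Cai, Weinberg, Wildenhain and Zhang use to sell to mean-based buyers. With three players, the alternating and continuous-time processes fail as well, on an open set of $2\times2\times2$ games.
\end{abstract}

\section{Introduction}
In fictitious play~\cite{Bro51}, each player repeatedly best-responds to the empirical distribution of the others' past actions. These distributions approach Nash equilibrium in zero-sum games~\cite{Rob51} and in weighted potential games~\cite{MS96a,MS96b}, but not in all games~\cite{Sha64}. In Shapley's counterexample, play follows a cycle of profitable unilateral deviations.

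\emph{Ordinal potential games}~\cite{MS96b} have no such cycles, and there is a good reason to expect convergence in them. When one of two fictitious players switches actions, the new action must be at least as good against what the opponent has just played. Monderer and Sela~\cite{MS97} developed this principle to study no-cycling conditions. Berger used it to prove convergence in all nondegenerate two-player ordinal potential games, for alternating updates~\cite{Ber07a} and in continuous time~\cite{Ber07b}. The argument does not cover rounds in which both players switch, and so it leaves the usual, simultaneous process untreated. \emph{Does fictitious play converge in every nondegenerate ordinal potential game, or at least in almost every one?} To our knowledge, both forms of this question have remained open. We answer both negatively.\\

\noindent\textbf{Main Result} (informal, see Theorem~\ref{thm:main}). There is an open set of two-player ordinal potential games in which simultaneous fictitious play, from a fixed first round, stays bounded away from the set of Nash equilibria, however ties are broken.\\

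Our starting point is the full-surplus auction of Cai, Weinberg, Wildenhain and Zhang~\cite{CWWZ23}. Their buyers act on cumulative payoffs. In each phase the seller hands out rewards and then takes them back with a surcharge, leaving the cumulative payoffs where the next phase needs them. A buyer can therefore face strong incentives in each round that cancel in the sums on which she acts.

We use this cancellation to hide Shapley's game. We add a bonus, large enough to dictate the players' preferences in each round, and an occasional surcharge that takes the bonus back. The per-round preferences then have no cycles, while the cumulative payoffs are nearly those of Shapley's game.

Two difficulties are new. First, there is no seller. The learners' own actions must decide when the surcharge is due, so they must keep cycling in an auxiliary game which itself has no improvement cycles. Second, the error bound in~\cite{CWWZ23} grows by a constant factor per phase. That is harmless for a constant number of phases, but we need infinitely many, under arbitrary small changes to the payoffs. Most of our work goes into a $6\times6$ game, the \emph{clock}, whose schedule corrects its own errors.\\

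\noindent\textbf{More Players.} In the games of our main result, alternating updates always converge by~\cite{Ber07a}. With three players, changing the timing no longer helps. Section~\ref{sec:three} gives an open set of $2\times2\times2$ ordinal potential games in which the simultaneous, alternating and continuous-time processes all fail, from an open set of initial beliefs.

\subsection{Related Work}
The closest positive results are those of Berger above. For the simultaneous process, Candogan, Ozdaglar and Parrilo~\cite{COP13} prove convergence to \emph{approximate} equilibria in games close to a potential game. In exact potential games, convergence can take exponentially long~\cite{PPSC23}.

The closest negative result is due to Foster and Young~\cite{FY98}. In their coordination game, persistent miscoordination of the kind noticed by Fudenberg and Kreps~\cite{FK93} drives a Shapley-type cycle. Their game has improvement cycles. Our warm-up example uses the same two ingredients and adds the cancelling bonus to remove those cycles. The $2\times2$ counterexample of Monderer and Sela~\cite{MS96c} relies on degenerate payoffs and on tie-breaking. Our three-player example modifies Jordan's game~\cite{Jor93}, whose limit cycle is analyzed in~\cite{GH95}.

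Recent work builds zero-sum games in which fictitious play follows a prescribed schedule and converges slowly~\cite{Wan25,ALW26}. Our schedule must in addition survive every small perturbation of the payoffs. Like~\cite{FY98,Wan25}, we use an extra action, played only in the first round, to set the initial cumulative payoffs.

Finally, steering a learner through her cumulative payoffs goes back to~\cite{BMSW18} for one buyer and to~\cite{DSS19} for general games. We borrow the cancelling phases, and the phase-by-phase analysis of several learners at once, from~\cite{CWWZ23}.

\section{Preliminaries}\label{sec:prelim}
Until Section~\ref{sec:three} there are two players, with finite action sets and payoff matrices $u$ (row player) and $v$ (column player).

\subsection{Fictitious Play}
At time $t$ we have nonnegative vectors $X,Y$, each of total weight $t$, which count the past rows and columns. The row player picks a row $i$ maximizing her \emph{cumulative payoff} $\sum_j u(i,j)Y_j$. Simultaneously, the column player picks a column $j$ maximizing $\sum_i v(i,j)X_i$. Then $X_i$ and $Y_j$ increase by one. The process normally starts from an arbitrary first round. It can also start from a \emph{prior}, meaning given vectors $X,Y$ of weight $t_0$.

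The \emph{gap} of a mixed profile is the most that any player can gain by deviating. Fictitious play \emph{converges} if $(X/t,Y/t)$ approaches the set of Nash equilibria or, equivalently, if its gap tends to $0$.

\subsection{Ordinal Potentials}
A function on pure profiles is an \emph{ordinal potential} if, under every unilateral deviation, its change has the same sign as the change in the deviator's payoff. A game is \emph{nondegenerate} if every unilateral deviation changes the deviator's payoff. An \emph{improvement cycle} is a cycle of strictly profitable unilateral deviations. A nondegenerate game has an ordinal potential if and only if it has no improvement cycle~\cite{MS96b}: number the profiles in topological order.

\subsection{Shapley's Game}
In Shapley's game the players choose $\alpha,\beta\in\{1,2,3\}$ and receive
\[
S_1(\alpha,\beta)=\ind[\alpha=\beta],\qquad S_2(\alpha,\beta)=\ind[\beta\equiv\alpha+1 \bmod 3].
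\]
We need a version of his non-convergence argument~\cite{Sha64} that tolerates mistakes. Appendix~\ref{app} contains a proof.

\begin{lemma}\label{lem:shapley}
Let $\eta_0=10^{-5}$. There is a constant $g_0>0$ with the following property. Start Shapley's game from $X=(0.2,0.3,0.5)t_0$ and $Y=(0.5,0.2,0.3)t_0$, where $t_0\ge1/\eta_0$ is a multiple of $10$. Suppose that at each time $t$, each player picks an action whose cumulative payoff is within $\eta_0t$ of the best. Then the gap of $(X/t,Y/t)$ is always at least $g_0$.
\end{lemma}

\section{Non-Convergence with Two Players}\label{sec:two}

\begin{theorem}\label{thm:main}
There are a nonempty open set $\mathcal G$ of $19\times19$ bimatrix games, a pure profile $(\star,\star)$ and a constant $g>0$ such that:
\begin{itemize}
\item Every game in $\mathcal G$ is a nondegenerate ordinal potential game.
\item In every game in $\mathcal G$, every run of fictitious play with first round $(\star,\star)$ has gap at least $g$ at all sufficiently large times.
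\end{itemize}
\end{theorem}

\noindent\textbf{A Warm-Up.} A single counterexample takes only a few lines. Let the players choose $(\sigma,\alpha)$ and $(\tau,\beta)$ from $\{\pm1\}\times\{1,2,3\}$, with payoffs
\[
u=3\sigma\tau+2\tau\alpha+S_1(\alpha,\beta),\qquad v=3\sigma\t\!\!\phantom{}au+2\sigma\beta+S_2(\alpha,\beta).
\]
If a player changes her sign, the first term decides whether she gains. Otherwise the second term does. So the game is nondegenerate, with ordinal potential $5\sigma\tau+\tau\alpha+\sigma\beta$.

Take a prior of weight $t_0\ge2/\eta_0$ whose $(\alpha,\beta)$-counts are those of Lemma~\ref{lem:shapley}, and in which the weighted sums of $\tau$ and $\sigma$ are $1/2$ and $-1/2$. The row player always picks the sign of the running sum of $\tau$, and the column player that of $\sigma$. So $(\sigma,\tau)$ alternates between $(+,-)$ and $(-,+)$, and both sums remain $\pm1/2$. The bonus $2\tau\alpha$ is thus paid and taken back every two rounds, and it distorts each comparison between values of $\alpha$ by at most $2$. The same holds for $\beta$, so Lemma~\ref{lem:shapley} applies and play does not converge.

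This example depends on an exact balance between the two signs. For Theorem~\ref{thm:main} we replace the sign game by a clock that tolerates perturbations.

\subsection{Defining the Clock}
The clock has rows $1,2,3,4,5,h$ and columns $a,b,c,d,r,s$. Its intended play repeats a \emph{cycle} of eleven phases, followed by the two \emph{reset rounds} $(h,s)$ and $(h,r)$. In phase $k$, the profile $(i_k,j_k)$ is played for about $KD_k$ rounds:
{\small\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11\\\hline
i_k,j_k&1,a&2,a&2,b&3,b&3,c&4,c&4,d&5,d&5,r&5,s&1,s\\
D_k&5mN&n&n-1&1&2m+2&m&m&2&2&1&m+1
\end{array}
\]}%
Here $m:=6N+2$ and $n:=(N+2)(m+2)$.

Intuitively, each phase lures one player toward her next action. Row $h$ and column $r$ are the main surcharges, which take these gains back. The step from $(h,r)$ back to $(1,a)$ is the only one in which both players move, and the only one in which the potential will fall. Every phase ends when a cumulative payoff crosses a threshold, so the phase lengths adjust to errors. In particular, phase $9$ lets the \emph{amount} of surcharge adjust.\\

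\noindent\textbf{Additional Notation.} The clock has three parameters, chosen in this order: a large integer $N\ge2$, a small $\gamma>0$, and a large $K$. Put $\eps:=K^{-2}$ and $T:=\sum_kD_k$. Summing $D_k$ over the phases that use each row and each column gives
\begin{align*}
x=(x_1,\dots,x_5)&=(5mN+m+1,\ 2n-1,\ 2m+3,\ 2m,\ 5),\\
y=(y_a,y_b,y_c,y_d,y_r,y_s)&=(5mN+n,\ n,\ 3m+2,\ m+2,\ 2,\ m+2).
\end{align*}
We always require $\gamma x_2<1$.

\begin{definition}[Clock]\label{def:clock}
Define linear forms in the counts by
\begin{align*}
p_1&=Y_a-Y_b-\tfrac12(y_a-y_b)Y_r,& \hat q_1&=X_2+X_1/N,\\
p_2&=Y_b-\tfrac12y_bY_r,& \hat q_2&=X_3-X_1/N,\\
p_3&=Y_c-2Y_s-3NY_r,& \hat q_3&=X_4,\\
p_4&=Y_d-Y_s,& \hat q_4&=X_5+\gamma X_2,\\
p_5&=Y_c-Y_b+NY_s-3NY_r,& \hat q_5&=X_5,
\end{align*}
and let $q_\ell:=\hat q_\ell-\frac K2\hat q_\ell(x)X_h$. The clock is the game $(A,B)$ whose cumulative payoffs $U=AY$ and $V=B^\top X$ are
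\begin{gather*}
(U_1,U_2,U_3,U_4,U_5,U_h)=\big(-\eps(p_1+p_2),\ -\eps p_2,\ 0,\ p_3-\eps p_4,\ p_3,\ p_5\big),\\
V_a=0,\qquad (V_b-V_a,\ V_c-V_b,\ V_d-V_c,\ V_r-V_d,\ V_s-V_r)=(q_1,\dots,q_5).
\end{gather*}
\end{definition}

\begin{observation}\label{obs:kernel}
The map $\hat q:\R^5\to\R^5$ is invertible. The maps $p,q:\R^6\to\R^5$ are onto, and their kernels are spanned by $y$ and $(Kx,2)$ respectively.
\end{observation}
\begin{proof}
The values of $\hat q$ determine $X_5,X_4,X_2,X_1,X_3$ in turn. The claim for $q$ follows. Substitution gives $p(y)=0$. If $p(Y)=0$ and $Y_r=0$, then $Y_a=Y_b=0$, $Y_c=2Y_s$, $Y_d=Y_s$ and $(N+2)Y_s=0$, so $Y=0$.
\end{proof}

\begin{observation}\label{obs:potential}
There is an injective function $P$ on the profiles of the clock that increases under every strictly profitable deviation.
\end{observation}
\begin{proof}
The rankings below are read from Definition~\ref{def:clock}, with braces marking ties. In row $h$, the comparison $b<s$ holds because $(\hat q_2+\dots+\hat q_5)(x)<4m+14-5m\le0$.
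\[
\begin{array}{c|l@{\qquad}c|l}
\text{column}&\text{ranking of rows}&\text{row}&\text{ranking of columns}\\\hline
a&1<\{2,3,4,5,h\}&1&\{a,c,d,r,s\}<b\\
b&h<2<\{1,3,4,5\}&2&a<\{b,c,d\}<\{r,s\}\\
c&\{1,2,3\}<\{4,5,h\}&3&\{a,b\}<\{c,d,r,s\}\\
d&4<\{1,2,3,5,h\}&4&\{a,b,c\}<\{d,r,s\}\\
r&\{4,5,h\}<3<2<1&5&\{a,b,c,d\}<r<s\\
s&5<4<\{1,2,3\}<h&h&b<s<r<d<c<a
\end{array}
\]
The following array respects all of these strict inequalities. Perturb it slightly to make it injective.
\[
\begin{array}{c|cccccc}
&a&b&c&d&r&s\\\hline
1&0&17&4&7&16&11\\
2&1&2&4&7&15&11\\
3&1&3&4&7&14&11\\
4&1&3&5&6&8&10\\
5&1&3&5&7&8&9\\
h&16&0&15&14&13&12
\end{array}\qedhere
\]
\end{proof}

\subsection{Behavior of the Clock}
A \emph{noisy play} of the clock maintains vectors $U,V\in\R^6$. In each round it picks any $i\in\arg\max U$ and $j\in\arg\max V$. It then adds $A(\cdot,j)$ to $U$ and $B(i,\cdot)$ to $V$, each with an arbitrary error of at most $K^{-4}$ per coordinate.

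The \emph{state} $z=(p,q)\in\R^{10}$ is read from the differences of $U$ and of $V$, as in Definition~\ref{def:clock}. That is,
\[
p=\Big(\tfrac{U_2-U_1}\eps,\ \tfrac{U_3-U_2}\eps,\ U_5-U_3,\ \tfrac{U_5-U_4}\eps,\ U_h-U_3\Big),
\]
and $q$ lists the consecutive differences of $V$. The goal of this subsection is the following.

\begin{proposition}\label{prop:clock}
For suitable $N,\gamma,K$ there are a state $z^*$ and a constant $C$ such that every noisy play starting with $\|z-z^*\|_\infty\le1$ satisfies $\|z\|_\infty\le C$ forever.
\end{proposition}

We first describe the ideal path. We then show that one cycle acts on deviations from this path by a linear map, up to bounded error. Last, we show that this map contracts.

Let $w_k$ be the change in state caused by one noiseless round of $(i_k,j_k)$. It does not depend on $K$. Table~\ref{tab:path} defines $z_0$ and lists the points $z_k:=z_{k-1}+D_kw_k$. We call $[z_{k-1},z_k]$ \emph{segment} $k$.

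\begin{table}[ht]
\centering\scriptsize
$\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccc|ccccc}
k&p_1&p_2&p_3&p_4&p_5&q_1&q_2&q_3&q_4&q_5\\\hline
0&-D_1&1-n&-2m-2&-m&0&-n-5m&5m-1&-m&-2-\gamma x_2&-4\\
1&0&&&&&-n&-1&&&\\
2&n&&&&&0&&&-2-\gamma D_3&\\
3&1&0&&&1-n&n-1&&&-2&\\
4&0&1&&&-n&&0&&&\\
5&&&0&&2m+2-n&&2m+2&&&\\
6&&&m&&3m+2-n&&&0&&\\
7&&&&0&&&&m&&\\
8&&&&2&&&&&0&-2\\
9&-D_1&1-n&2&&-N(m+2)&&&&2&0\\
10&&&0&1&-N(m+1)&&&&3&1\\
11&&&-2m-2&-m&0&n-1+\nu&2m+2-\nu&&&
\end{array}$
\caption{The points $z_k$, with $\nu:=(m+1)/N$. A blank entry is unchanged from the line above.}\label{tab:path}
\end{table}

The \emph{exit forms} of the phases are
\[
(f_1,\dots,f_{11}):=(p_1,\ q_1,\ p_2,\ q_2,\ p_3,\ q_3,\ p_4,\ q_4,\ q_5,\ -p_3/2,\ p_5/N).
\]
They satisfy $f_k(w_k)=1$ and $f_k(z_k)=0$. Define $\Pi_ke:=e-f_k(e)w_k$ and $M:=\Pi_{11}\cdots\Pi_1$. The map $M$ depends only on $N$ and $\gamma$.

\begin{lemma}\label{lem:cycle}
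Fix $N$, $\gamma$ and a norm on $\R^{10}$. There is a constant $C_1$ such that the following holds for every $R$ and all sufficiently large $K$. Suppose a noisy play is in state $Kz_0+e$, with $\|e\|\le R$ and $p_5\le-1$. Then it goes through one full cycle and ends in a state $Kz_0+e'$, with $\|e'-Me\|\le C_1$ and $p_5\le-1$.
\end{lemma}
\begin{proof}
Take $K\ge R$. The constants in $O(\cdot)$ below do not depend on $K$ or $R$. Noise moves each coordinate of the state by at most $2K^{-2}$ per round, hence by $O(1/K)$ over $O(K)$ rounds.

While $z=O(K)$, the terms $\eps p_\ell$ are $O(1/K)$. So, relative to $U_3$ and up to $O(1/K)$, rows $1,2,3$ have cumulative payoff $0$, rows $4,5$ have $p_3$, and row $h$ has $p_5$. The order within $\{1,2,3\}$ is decided by the signs of $p_1$, $p_2$ and $p_1+p_2$, and the order within $\{4,5\}$ by the sign of $p_4$. Table~\ref{tab:path} now gives the following.
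\begin{itemize}
\item $p_3$ is negative on segments $1$--$5$ and $11$ and positive on segments $6$--$10$, except that it vanishes at $z_5$ and $z_{10}$.
\item $p_5$ is negative on segments $3$--$11$, except at $z_2$ and $z_{11}$.
\item On segment $k$, row $i_k$ is the unique best row of its group $\{1,2,3\}$ or $\{4,5\}$. The only exceptions are ties between consecutively scheduled rows at $z_1,z_3,z_7$.
\item On segment $k$, column $j_k$ is the unique best column. The only exceptions are ties between consecutively scheduled columns at $z_2,z_4,z_6,z_8,z_9$. On segments $2$--$11$ this follows from the signs of the $q_\ell$. On segment $1$, use also $q_1+q_2=-n-1$.
\end{itemize}
Scaling by $K$ makes these strict inequalities survive errors of size $O(1+R)$. Hence, within that distance of $K[z_{k-1},z_k]$, the only possible best replies are $i_k$, $j_k$, the action just abandoned (if $k\ge2$), the action scheduled next, and row $h$ (if $k\le3$).

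Row $h$ is not chosen in phases $1$--$3$. Indeed, columns $a$ and $b$ do not increase $p_5$, so $p_5\le-1+O(1/K)$ there.

The action just abandoned is not chosen either. In the first round of the phase it is no better than its replacement. The opponent has not switched, so it then falls behind by at least $\eps-2K^{-4}>0$ per round.

Thus $(i_k,j_k)$ is played until the next scheduled action is chosen. That action's advantage is a positive multiple of $f_k(z)+O(1/K)$, and $f_k(z)$ grows by $1+O(K^{-2})$ per round. So the phase ends with $|f_k(z)|\le2$. If it starts at $Kz_{k-1}+e_{k-1}$, its length is $KD_k-f_k(e_{k-1})+O(1)$, and it ends at $Kz_k+e_k$ with
\[
e_k=\Pi_ke_{k-1}+O(1).
\]
By induction, play stays within $O(1+R)$ of the scaled segments, and $e_{11}=Me+O(1)$.

It remains to check the reset. When $h$ is first chosen we have $-o(1)\le p_5\le N+o(1)$, and the column is still $s$. The round $(h,s)$ adds $N$ to $p_5$, so $h$ is chosen again. The $q$-part of $z_{11}-z_0$ is $\hat q(x)$, so this round also moves $q$ to within $O(1+R)$ of its value at $K(z_0+z_{11})/2$. At $(z_0+z_{11})/2$ we have
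\[
q_1+q_2=m,\qquad q_2>0,\qquad q_3=0,\qquad q_4=\tfrac12(1-\gamma x_2)>0,\qquad q_5=-\tfrac32 .
\]
Hence $r$ is the unique best column, and the next round is $(h,r)$. After it, $p_5\le2N-3N+o(1)\le-1$.

Up to noise, the two reset rounds change $q$ by $-K\hat q(x)$ and $p$ by $O(1)$. Since $z_0$ and $z_{11}$ have the same $p$-part, we get $e'=e_{11}+O(1)$.
\end{proof}

\begin{lemma}\label{lem:contract}
For $N$ sufficiently large, and then $\gamma>0$ sufficiently small, $M$ has spectral radius less than $1$.
\end{lemma}
\begin{proof}
Let $L$ be the ten-dimensional space of pairs $(X,Y)\in\R^5\times\R^6$ with equal coordinate sums. By Observation~\ref{obs:kernel}, the map $(X,Y)\mapsto(p(Y),\hat q(X))$ is injective on $L$, so it identifies $L$ with $\R^{10}$. In these coordinates, $\Pi_k$ adds the same amount $\Delta_k$ to $X_{i_k}$ and $Y_{j_k}$, chosen to make $f_k$ vanish. This description defines a map $M(\gamma)$ on $L$ even for $\gamma=0$, and $M(\gamma)$ is affine in $\gamma$.

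\emph{Step 1: $\gamma=0$.} Now $f_8=f_9$, so $\Delta_9=0$ and $M(0)$ preserves $Y_r$. We claim that for large $N$ it has spectral radius less than $1$ on $L_0:=\{Y_r=0\}$. As $N\to\infty$, the forms $f_1,\dots,f_{11}$ restricted to $L_0$ converge to
\[
Y_a-Y_b,\quad X_2,\quad Y_b,\quad X_3,\quad Y_c-2Y_s,\quad X_4,\quad Y_d-Y_s,\quad X_5,\quad X_5,\quad Y_s-\tfrac12Y_c,\quad Y_s .
\]
The spectral radius is continuous, so it suffices to treat the limiting map.

Each pass through its eleven steps ends with $Y_s=0$. A pass that also starts with $Y_s=0$ ends with
\[
(X_2,\ Y_b,\ X_3,\ Y_c,\ X_4,\ Y_d,\ X_5)=(\Delta_3,\ \Delta_4,\ \Delta_5,\ \Delta_6,\ \Delta_7,\ \Delta_8,\ \Delta_6/2).
\]
The increments $\Delta'$ of the following pass therefore satisfy
\[
\Delta'_k=-\Delta_{k+1}\quad(2\le k\le7),\qquad \Delta'_8=-\Delta_6/2 .
\]
So $\Delta_6$ is multiplied by $-1/2$ every three passes. It follows that $\Delta_2,\dots,\Delta_8$ tend to $0$, and so do the seven displayed coordinates. The final value of $Y_a$ in a pass is the initial value of $Y_b$ plus $\Delta_2$, so $Y_a\to0$. Finally, $X_1\to0$ because the coordinate sums agree. Every orbit tends to $0$, which proves the claim. Fix such an $N$.

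\emph{Step 2: small $\gamma$.} By Step 1, $M(0)$ has the algebraically simple eigenvalue $1$, with left eigenvector $Y_r$. Its other eigenvalues lie strictly inside the unit disc. A right eigenvector for $1$ is
\[
\xi:=\big((T,-T/N,T/N,0,0),\ y\big),
\]
because all the forms $f_k$ vanish on $\xi$ when $\gamma=0$.

Now apply $M(\gamma)$ to $\xi$. The first seven steps do nothing, and then $\Delta_8=\gamma T/N$ and $\Delta_9=-\gamma T/N$. Hence $Y_r(M(\gamma)\xi)=2-\gamma T/N$. By the first-order perturbation formula for a simple eigenvalue, the eigenvalue $1$ moves to $1-\gamma T/(2N)+O(\gamma^2)$. So for small $\gamma>0$, all eigenvalues lie strictly inside the unit disc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clock}]
Choose $N$ and $\gamma$ by Lemma~\ref{lem:contract}, and a norm in which $\|M\|\le1-\kappa$ for some $\kappa>0$. Let $z^*$ be $Kz_0$ with its $p_5$-coordinate lowered to $-2$. Choose $R\ge C_1/\kappa$ so large that $\|e\|_\infty\le3$ implies $\|e\|\le R$. Then choose $K$ by Lemma~\ref{lem:cycle}.

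The hypothesis of that lemma holds initially. It holds again after each cycle, because $(1-\kappa)R+C_1\le R$. Each cycle lasts $O(K)$ rounds, so the state is bounded throughout.
\end{proof}

\subsection{Analyzing the Full Game}
Fix the clock of Proposition~\ref{prop:clock} and the function $P$ of Observation~\ref{obs:potential}. From here on, constants in $O(\cdot)$ may depend on these, but not on the two remaining parameters: a large multiple $t_0$ of $10$, and a small $\rho>0$ chosen after $t_0$.

The bonus rates, with their surcharges, are
\[
\varphi(j):=\begin{cases}2&j\ne r,\\2-T&j=r,\end{cases}\qquad
\psi(i):=\begin{cases}2&i\ne h,\\-KT&i=h.\end{cases}
\]
All values have absolute value at least $2$. The surcharges cancel the bonuses over an ideal cycle: $\langle\varphi,y\rangle=0$ and $\langle\psi,(Kx,2)\rangle=0$.

In the full game, an \emph{ordinary} action is a clock action paired with a Shapley action. The payoffs at $((i,\alpha),(j,\beta))$ are
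\begin{align*}
u&=A(i,j)+\rho P(i,j)+\rho^2\big(\alpha\varphi(j)+S_1(\alpha,\beta)\big),\\
v&=B(i,j)+\rho P(i,j)+\rho^2\big(\beta\psi(i)+S_2(\alpha,\beta)\big).
\end{align*}

By Observation~\ref{obs:kernel}, for all large $t_0$ there are positive clock counts of weight $t_0$ whose state is $z^*$: take any preimages, and add multiples of the positive kernel vectors. Let $X^0,Y^0$ be the product-form vectors of weight $t_0$ with these clock marginals and with the Shapley marginals of Lemma~\ref{lem:shapley}.

We give each player a nineteenth action $\star$ that loads this prior. For ordinary rows $I$ and columns $J$, set
\[
u(I,\star):=\sum_{J}u(I,J)Y^0_J,\qquad v(\star,J):=\sum_Iv(I,J)X^0_I .
\]
A player who chooses $\star$ herself receives one less than her smallest other payoff. Let $\mathcal G$ consist of the nondegenerate games whose entries all differ from those of $(u,v)$ by less than $\rho^3$. This set is open and nonempty.

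\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a game in $\mathcal G$.

\emph{The potential.} On ordinary profiles, let $\Phi:=P(i,j)+\rho(\alpha\varphi(j)+\beta\psi(i))$. Suppose the row player changes $i$. For small $\rho$, the changes in her payoff and in $\Phi$ both have the sign of the change in $P$. This follows from Observation~\ref{obs:potential} if $A$ changes, and from the term $\rho P$ otherwise. If she changes only $\alpha$, both have the sign of the change in $\alpha\varphi(j)$, since $|\varphi(j)|\ge2$ and $S_1\in\{0,1\}$. The column player is symmetric. So there is no improvement cycle among ordinary profiles.

No improvement step moves to $\star$. A cycle that involves $\star$ would therefore keep one player at $\star$ throughout, and a single player cannot improve in a cycle. Hence the game has an ordinal potential.

\emph{The clock keeps running.} The strictly dominated action $\star$ is never chosen after round one. Let $X,Y$ be $X^0,Y^0$ plus the counts from round two onward, and let $t\ge t_0$ be their weight. Write $X^{\rm cl},Y^{\rm cl}$ and $X^{\rm Sh},Y^{\rm Sh}$ for their clock and Shapley marginals. The true cumulative payoff of an ordinary row $I$ is within $\rho^3t$ of $\sum_Ju(I,J)Y_J$, and likewise for columns.

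Let $U_i$ be the largest true cumulative payoff among the three rows $(i,\alpha)$, and define $V_j$ in the same way. The chosen clock actions maximize $U$ and $V$. In each round, $U$ and $V$ change by $A(\cdot,j)+O(\rho)$ and $B(i,\cdot)+O(\rho)$. Their initial state is $z^*+O(\rho t_0)$. So for small $\rho$, Proposition~\ref{prop:clock} applies, and their state stays bounded by $C$.

\emph{The bonuses cancel.} Since $U=AY^{\rm cl}+O(\rho t)$, we get $p(Y^{\rm cl})=O(1+\rho t)$. The form $\langle\varphi,\cdot\rangle$ vanishes on the kernel of $p$, so it is a linear combination of $p_1,\dots,p_5$. The same reasoning applies to $\psi$ and $q$. Therefore
\begin{equation}\label{eq:cancel}
\langle\varphi,Y^{\rm cl}\rangle=O(1+\rho t),\qquad \langle\psi,X^{\rm cl}\rangle=O(1+\rho t).
\end{equation}

\emph{Shapley's cycle remains.} If $(i,\alpha)$ is chosen, then it is at least as good as each $(i,\alpha')$. Dividing this inequality by $\rho^2$ gives
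\[
Y^{\rm Sh}_{\alpha'}-Y^{\rm Sh}_{\alpha}\le(\alpha-\alpha')\langle\varphi,Y^{\rm cl}\rangle+2\rho t=O(1+\rho t).
\]
For $t_0$ large and $\rho$ small, this is at most $\eta_0t$. The column player is symmetric. So by Lemma~\ref{lem:shapley}, $(X^{\rm Sh}/t,Y^{\rm Sh}/t)$ has gap at least $g_0$ in Shapley's game.

At $(X/t,Y/t)$, let the player who attains this gap keep her clock action and switch to her best Shapley action. By~\eqref{eq:cancel}, she gains at least $\rho^2(g_0-O(1/t_0+\rho))\ge\rho^2g_0/2$. The true empirical distributions differ from $(X/t,Y/t)$ by $O(t_0/t)$, so $g:=\rho^2g_0/4$ works.
\end{proof}

The action $\star$ serves only to set the initial beliefs. Without it, the same proof gives an open set of $18\times18$ games in which fictitious play fails from every prior sufficiently close to $(X^0,Y^0)$.

\section{Non-Convergence with Three Players}\label{sec:three}
With three players, fictitious play responds to the product of the opponents' empirical distributions~\cite{MS96a}. Let the actions be $\sigma_1,\sigma_2,\sigma_3\in\{\pm1\}$. We add a common parity term to Jordan's game~\cite{Jor93}:
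\begin{equation}\label{eq:jordan}
u_1=5\sigma_1\sigma_2\sigma_3-4\sigma_1\sigma_3,\quad
u_2=5\sigma_1\sigma_2\sigma_3+4\sigma_2\sigma_1,\quad
u_3=5\sigma_1\sigma_2\sigma_3+4\sigma_3\sigma_2 .
\end{equation}
Identify a mixed action with its mean in $[-1,1]$.

\begin{definition}
An \emph{$\eta$-play} consists of measurable mixed actions $\sigma_i(t)$ for $t\ge t_0>0$, with beliefs $\mu_i(t):=\frac1t\big(t_0\mu_i(t_0)+\int_{t_0}^t\sigma_i\big)$, such that no player ever uses an action that is more than $\eta$ worse than her other action against $\mu(t)$.
\end{definition}

Continuous-time fictitious play is a $0$-play. Simultaneous and alternating fictitious play are $\eta$-plays once the prior has large enough weight, because the beliefs they use differ from $\mu(t)$ by $O(1/t)$.

\begin{theorem}\label{thm:three}
There are $\eta>0$ and a nonempty open set $W\subset(-1,1)^3$ with the following property. Every game whose payoffs are within $\eta$ of~\eqref{eq:jordan} is a nondegenerate ordinal potential game. In each such game, every $\eta$-play with $\mu(t_0)\in W$ stays at $\ell_\infty$-distance at least $1/25$ from all Nash equilibria.
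\end{theorem}
\begin{proof}
A deviation changes the first term of the deviator's payoff by $10$ and the second by $8$, in absolute value. So for $\eta<1$ the game is nondegenerate, with ordinal potential $\sigma_1\sigma_2\sigma_3$.

In~\eqref{eq:jordan}, the advantages of $+1$ over $-1$ for the three players are
\[
-2\mu_3(4-5\mu_2),\qquad 2\mu_1(4+5\mu_3),\qquad 2\mu_2(4+5\mu_1).
\]
On the box $Q:=[-3/4,3/4]^3$, each bracket is at least $1/4$. Put $\theta:=6\eta$. Let $Z_i:=t\mu_i$ for $i=1,2,3$, and extend to all indices by $Z_{k+3}:=-Z_k$. While $\mu\in Q$, in any of the perturbed games,
\begin{equation}\label{eq:rule}
|Z_k|>\theta t\quad\Longrightarrow\quad \dot Z_{k+1}=\operatorname{sign}Z_k .
\end{equation}
At an equilibrium in $Q$ all players are indifferent, so $\|\mu\|_\infty\le\theta$. For small $\eta$, it therefore suffices to show that $0.25\le\|\mu(t)\|_\infty\le0.71$ at all times.

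Call $t$ a \emph{$k$-checkpoint} if
\[
a:=Z_k/t\in[0.5,0.7],\qquad b:=Z_{k+1}/t\in[0.3,0.45],\qquad Z_{k+2}/t\in[2\theta,4\theta].
\]
Let $W$ be the interior of this region for $k=1$. Start at a $k$-checkpoint $t$, and follow the play for as long as it stays in $Q$.

Until time $(1+a-2\theta)t$, all three coordinates stay above the threshold in~\eqref{eq:rule}. So $Z_k$ falls at unit rate, while $Z_{k+1}$ and $Z_{k+2}$ rise at unit rate. During the next $6\theta t$ time units, $Z_{k+1}$ and $Z_{k+2}$ are still above the threshold, so $Z_k$ keeps falling. At $t':=(1+a+4\theta)t$ we have
\[
\frac{Z_{k+1}}{t'}=\frac{a+b}{1+a}+O(\theta),\qquad \frac{Z_{k+2}}{t'}=\frac a{1+a}+O(\theta),\qquad \frac{Z_{k+3}}{t'}=\frac{4\theta t}{t'}\in[2\theta,4\theta].
\]
The two main terms lie in $[0.53,0.68]$ and $[0.33,0.42]$. So for small $\eta$, the time $t'\ge1.5t$ is a $(k+1)$-checkpoint. Between $t$ and $t'$ we have $0.3-O(\theta)\le\|\mu\|_\infty\le0.7+O(\theta)$. In particular play never leaves $Q$, and induction finishes the proof.
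\end{proof}

\section{Conclusion}
An ordinal potential does not make fictitious play converge, even in generic games. Berger's theorem for alternating updates needs its timing assumption (Theorem~\ref{thm:main}) and its restriction to two players (Theorem~\ref{thm:three}). Some questions remain:
\begin{itemize}
\item We have not tried to minimize the number of actions. What is the smallest nondegenerate two-player counterexample, and what is the smallest size that admits an open set of them?
\item The gap in Theorem~\ref{thm:main} is a small constant. How large can it remain in a two-player ordinal potential game with payoffs in $[0,1]$?
\item Does fictitious play converge in the ordinal potential games that arise in applications, such as load balancing with weighted jobs and arbitrary increasing costs?
\end{itemize}

\appendix
\section{Omitted Proof from Section~\ref{sec:prelim}}\label{app}
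\begin{proof}[Proof of Lemma~\ref{lem:shapley}]
Write $(c_1,\dots,c_6):=(X_1,Y_2,X_2,Y_3,X_3,Y_1)$, with indices modulo $6$. Each round increments one odd counter and one even counter. Call $c_k$ \emph{eligible} at time $t$ if it is within $\eta_0t$ of the largest counter of its parity. The hypothesis says that $c_{k+1}$ can be incremented only when $c_k$ is eligible.

Call $t$ a \emph{$k$-checkpoint} if
\[
c_{k+1}-c_{k-1}\ge2\eta_0t,\quad c_k-c_{k-2}\ge\frac t{20},\quad c_{k-1}-c_{k-3}\ge\frac t{50},\quad c_{k-2}-c_{k-4}\ge\frac t{120}.
\]
The initial time is a $5$-checkpoint. At a $k$-checkpoint $t$, let $\ell:=c_k-c_{k+2}\in[7t/120,t]$ and $w:=\lceil7\eta_0t\rceil\le8\eta_0t$. We show that $t':=t+\ell+w<3t$ is a $(k+1)$-checkpoint.

During the first $\ell-w$ rounds, only $c_k$ and $c_{k+1}$ are eligible, so $c_{k+1}$ and $c_{k+2}$ are incremented. During the next $2w$ rounds, $c_{k+1}$ leads its parity class by at least $\ell-3w>3\eta_0t$. So $c_{k+2}$ is still incremented in every round. The counter $c_{k-2}$ is never eligible, so the other increment goes to $c_{k+1}$ or $c_{k+3}$. At time $t'$, therefore,
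\begin{align*}
c_{k+2}-c_k&=w\ge2\eta_0t', & c_{k+1}-c_{k-1}&\ge\ell-w\ge t'/20,\\
c_k-c_{k-2}&\ge t/20\ge t'/50, & c_{k-1}-c_{k-3}&\ge t/50-2w\ge t'/120 .
\end{align*}
Here we used $\ell\ge7t/120$ and $t'\le2.001t$. This proves the claim.

Throughout $[t,t']$, the difference $c_k-c_{k-2}$ is at least $1/60$ of the current time. So the empirical profile always lies in the compact set of profiles in which two probabilities of one player differ by at least $1/60$.

This set contains no equilibrium. At an equilibrium, $c_{k+1}>0$ forces $c_k$ to be maximal in its class, and hence positive. Going around the six indices shows that all counters are maximal, so both strategies are uniform. The gap is continuous, so it has a positive minimum $g_0$ on the set.
\end{proof}

\end{document}
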